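# Universality of the transmission distribution in quasi-one-dimensional Lévy systems at arbitrary scattering strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coherent transmission through a wire of length $L$ with $N$ channels whose scatterers are separated by Lévy-distributed gaps of index $0<\alpha<1$, with and without time-reversal symmetry. The known two-parameter distribution for such wires was obtained by assuming weak isotropic scattering, and its scale was fitted. We prove that it holds well beyond that assumption, and we determine the scale. For isotropic scatterers the error in the cumulative distribution is at most $CL^{-\min(\alpha,1-\alpha)}\ln^3L$, with one constant $C$ for all scattering strengths, from ballistic to strongly localized wires. The same bound holds for any fixed law of bounded, channel-mixing scatterers, even if they are anisotropic and correlated with the gaps. The exponent is optimal. We also show that uniformity in the strength fails for the two-channel tight-binding strip.

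## I. Introduction

Interference of multiply scattered waves localizes them in a disordered wire [1]. The resulting fluctuations of the transmission $T$ are described by the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation [2,3]. Given the number of channels $N$ and the symmetry index $\beta$, its solution $p_s^{(\beta)}(T)$ depends only on the length $s$ in units of the mean free path.

This universality requires weak scatterers [4]. For a one-channel chain of equal barriers with reflection probability $R$ and random phases, $-\ln T$ is asymptotically Gaussian with a ratio of variance to mean $2\,\mathrm{Li}_2(R)/|\ln(1-R)|<2$. The DMPK ratio is 2, so no value of $s$ describes a long chain.

Localization is weakened when the gaps between scatterers have a Lévy tail $x^{-1-\alpha}$, and media of this kind have been built for light and microwaves [5]. Falceto and Gopar [6] described the one-channel case by averaging the DMPK solution over the number of scatterers. Amanatidis, Kleftogiannis, Falceto and Gopar [7] extended this idea to several channels and proposed

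$$P(T)=\int_0^\infty p^{(\beta)}_{s=b/z^{\alpha}}(T)\,q_\alpha(z)\,dz , \tag{1}$$

where $q_\alpha$ is the one-sided stable density. They evaluated Eq. (1) with an approximate DMPK solution, fitted $b$, and found agreement with simulations for $N=2$ and 3. Their derivation assumes the DMPK equation and treats the scattering as independent of the gaps. It gives no error estimate.

Related results are more limited in scope. Reference [8] treats incoherent transport. Cranston, Molchanov and Squartini [9] obtained, without a rate, the limit law for the growth of the transfer matrix in one channel. Vergara [10] found the analogous law for time-fractional diffusion on hyperbolic space. Convergence rates are known for isotropic walks on rank-one symmetric spaces in the diffusive scaling [11], and for smooth observables of continuous-time random walks [12]. To our knowledge, no previous result controls the error of Eq. (1) or establishes it for strong multichannel scatterers.

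In this work we derive Eq. (1), with the exact DMPK solution, from a product of individual transfer matrices. We obtain an error bound with the optimal power of $L$, uniform in the strength of isotropic scatterers. In view of the barrier example above, this shows that Eq. (1) is more universal than the equation from which it was built.

Section II defines the model. Section III treats arbitrary scatterers of fixed strength, and Sec. IV treats isotropic scatterers uniformly in their strength. Each of these two sections begins with a fixed number of scatterers and then introduces Lévy disorder. Section V shows the limits of the results, and Sec. VI summarizes them. Estimates on the number of scatterers are proved in the Appendix.

## II. Lévy disordered wires

Up to an overall phase, transfer matrices belong to $G=SU(N,N)$ for $\beta=2$, and to its subgroup $G\simeq Sp(2N,\mathbb R)$ for $\beta=1$. Let $K\subset G$ be the subgroup of unitary, that is reflectionless, matrices. A matrix $M\in G$ has singular values $e^{\pm x_i}$ with $0\le x_1\le\dots\le x_N$, and

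$$T=\sum_{i=1}^N\frac1{\cosh^2x_i},\qquad Y\equiv-\ln\frac TN=2x_1+O(1). \tag{2}$$

The wire consists of independent, identically distributed pairs $(X_j,g_j)$. Here $X_j>0$ is a gap, and $g_j\in G$ describes the flight across it and the scatterer at its end. The matrix $g_j$ may depend on $X_j$ in any way, as it does through the propagation phases. We write $S_n=X_1+\dots+X_n$ and $M_n=g_n\cdots g_1$, and $\mathcal F_n$ denotes the information in the first $n$ pairs. A wire of length $L$ has $\nu=\max\{n:S_n\le L\}$ scatterers and transfer matrix $M_\nu$.

The gaps have a bounded density satisfying, for large $x$,

$$\rho(x)=\frac{\alpha A}{\Gamma(1-\alpha)}\,\frac{1+O(x^{-\kappa})}{x^{1+\alpha}},\qquad \kappa=\min(\alpha,1-\alpha). \tag{3}$$

This includes the stable and Pareto laws. We use throughout

$$m=L^\alpha/A,\qquad \eta=L^{-\kappa},\qquad \ell=\ln L ,$$

and note that $1/m\le C\eta$. We normalize $q_\alpha$ to have Laplace transform $e^{-p^\alpha}$. If $z$ has density $q_\alpha$, then $Z=z^{-\alpha}$ is the Mittag-Leffler variable [13]. It has mean $1/\Gamma(1+\alpha)$ and a bounded density that decays faster than exponentially.

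The letters $C,c$ denote positive constants independent of $L$, and $L$ is large. We call a quantity *negligible* if it is $O(L^{-p})$, where $p$ can be made as large as desired by enlarging other constants. A sum of $O(L^2)$ such terms is again negligible.

Let $w(s)=\Pr(X_1>L-s)$ for $s\le L$, and $w(s)=0$ for $s>L$. Given $\mathcal F_n$, the probability that $\nu=n$ is $w(S_n)$. Hence $p_n\equiv\Pr(\nu=n)=\langle w(S_n)\rangle$.

**Lemma 1.** *For all $n\ge0$ and all $a$,*

$$p_n\le C/m,\qquad \Pr(\nu\ge n)\le e^{-cn/m}, \tag{4}$$

$$\langle|w(S_{n+1})-w(S_n)|\rangle\le C\eta\ell/m, \tag{5}$$

$$|\Pr(\nu\le a)-\Pr(mZ\le a)|\le C\eta\ell^2. \tag{6}$$

The proof is in the Appendix. By Eq. (4), values of $\nu$ above $n_{\max}=Cm\ell$ have negligible probability.

## III. Scatterers of fixed strength

We call the scatterers *mixing* if $\|g_j\|$ is bounded and the semigroup generated by the support of $g_j$ is Zariski dense in $G$. This means that the products satisfy no polynomial constraint other than those defining $G$. It holds whenever the support contains an open set. It also holds for the zero-field tight-binding strip simulated in Ref. [7], by a theorem of Goldsheid and Margulis [14]. Neither weak scattering nor isotropy is required.

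### A. Standard localization

We first show that $Y(M_n)$ stays within a bounded distance of a martingale with constant drift. The method is the standard corrector construction for random matrix products [15].

Write $M=k\,e^xk'$ with $k,k'\in K$, where $e^x$ is the radial factor, with eigenvalues $e^{\pm x_i}$. For $1\le r\le N$, let $\xi_r$ be the exterior product of the unit eigenvectors belonging to $e^{x_N},\dots,e^{x_{N-r+1}}$. The group $G$ acts projectively on the flag manifold $K\xi_r$, whose points are taken up to a phase. For a unit vector $\xi$ in it, put $\sigma_r(g,\xi)=\ln|(\wedge^rg)\xi|$. This quantity is additive along products. Its average over the $K$-invariant probability measure $d\xi$ satisfies

$$\int\sigma_r(h,\xi)\,d\xi=x_N(h)+\dots+x_{N-r+1}(h)+O(1) \tag{7}$$

uniformly in $h\in G$. Indeed, $|(\wedge^re^x)\xi|/\|\wedge^re^x\|$ lies between $|\xi_r^\dagger\xi|$ and 1. The logarithm of $|\xi_r^\dagger\xi|$ is integrable because its square is a nonzero analytic function on a compact connected manifold.

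We use two published facts about mixing scatterers [14–16]:

- The Lyapunov exponents $\lim x_i(M_n)/n$ are positive and distinct.
- On each flag manifold, $\langle\mathrm{dist}(M_n\xi,M_n\xi')\rangle\le Ce^{-cn}$ uniformly in $\xi,\xi'$.

Let $\Lambda_r$ be the sum of the $r$ largest exponents, with $\Lambda_0=0$, and define

$$\gamma=2(\Lambda_N-\Lambda_{N-1})=\lim_{n\to\infty}Y(M_n)/n>0 .$$

The function $\bar\sigma_r(\xi)=\langle\sigma_r(g,\xi)\rangle$ is Lipschitz and has stationary mean $\Lambda_r$. Therefore

$$\chi_r(\xi)=\sum_{n\ge0}\big[\langle\bar\sigma_r(M_n\xi)\rangle-\Lambda_r\big]$$

converges uniformly, and $\langle\sigma_r(g,\xi)+\chi_r(g\xi)\rangle=\chi_r(\xi)+\Lambda_r$. It follows that

$$u_r(h)=\int[\sigma_r(h,\xi)+\chi_r(h\xi)]\,d\xi$$

obeys $\langle u_r(gh)\rangle=u_r(h)+\Lambda_r$.

Set $u=2(u_N-u_{N-1})$, with $u_0=0$, and $\zeta_n=[u(M_n)-u(1)]/\gamma$. Equations (2) and (7) give

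$$\begin{gathered}|Y(M_n)/\gamma-\zeta_n|\le C,\qquad \zeta_n=n+d_1+\dots+d_n,\\ \langle d_n|\mathcal F_{n-1}\rangle=0,\qquad\langle e^{cd_n^2}|\mathcal F_{n-1},X_n\rangle\le C .\end{gathered} \tag{8}$$

Here the $d_n$ are in fact bounded. The weaker form (8) is all that we use below, and it will also apply to segments of a DMPK wire.

Azuma's inequality gives $\Pr(|\zeta_n-n|>a)\le2e^{-ca^2/n}$, and the same conditional bound for later increments. We also need the mean time spent below a level. With $a_+=\max(a,0)$,

$$\Big\langle\sum_{j\ge0}\mathbf 1\{\zeta_{n+j}-\zeta_n\le a\}\,\Big|\,\mathcal F_n\Big\rangle=a_++O(\ln(2+a_+)). \tag{9}$$

For $a<0$ this follows from Azuma's inequality. For $a\ge0$, let $\tau$ be the first $j$ at which the level is exceeded. By optional stopping, $\langle\tau\rangle$ equals $a$ plus the mean overshoot. By Jensen's inequality, that mean is at most

$$1+\ln\Big\langle\sum_{j\le\tau}e^{|d_{n+j}|}\Big\rangle\le1+\ln(C\langle\tau\rangle).$$

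The mean number of visits after $\tau$ is at most $\sum_j2e^{-cj}$. This proves Eq. (9).

### B. Anomalous localization

We now fix the length. The number $\nu$ is in general correlated with the matrices, so an average over $\nu$ cannot simply be assumed.

**Theorem 1.** *For mixing scatterers, let $\theta=\gamma m$. Then*

$$\sup_y|\Pr(Y\le y)-\Pr(\theta Z\le y)|\le C\eta\ell^3. \tag{10}$$

*The constant depends only on $\rho$ and on the constants in Eq. (8). If $\theta$ is replaced by $\Gamma(1+\alpha)\langle Y\rangle$, the bound holds with $\ell^4$ in place of $\ell^3$.*

*Proof.* By Eqs. (6) and (8), and because $Z$ has a bounded density, it suffices to bound

$$\Pr(\zeta_\nu\le a)-\Pr(\nu\le a)=\sum_n\langle w(S_n)J_n\rangle,\qquad J_n=\mathbf 1\{\zeta_n\le a\}-\mathbf 1\{n\le a\}. \tag{11}$$

Equation (4) and the maximal form of Azuma's inequality give

$$\Pr(Y>y)\le Ce^{-cy/\theta}. \tag{12}$$

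We may thus assume $a\le2n_{\max}$. Put $n_w=C\sqrt m\,\ell$ and $n_1=\max(0,\lfloor a-n_w\rfloor)$. By Azuma's inequality, the sum of $\langle|J_n|\rangle$ over $|n-a|>n_w$ is negligible.

In the remaining terms we replace $w(S_n)$ by $w(S_{n_1})$. By Eq. (5), this costs at most $Cn_w^2\eta\ell/m\le C\eta\ell^3$. We then restore the negligible terms with $n>a+n_w$, condition on $\mathcal F_{n_1}$, and use Eq. (9) and $p_{n_1}\le C/m$. The sum (11) becomes

$$\big\langle w(S_{n_1})\,[(a-\zeta_{n_1})_+-(a-n_1)_+]\big\rangle+O(\eta\ell^3).$$

If $n_1=0$, the bracket vanishes. Otherwise it equals $-\sum_{i\le n_1}d_i+(\zeta_{n_1}-a)_+$, and the last term has negligible mean.

The variable $S_{n_1}-X_i$ does not involve the $i$th pair, so $\langle w(S_{n_1}-X_i)\,d_i\rangle=0$. Using Eqs. (8) and (5),

$$|\langle w(S_{n_1})d_i\rangle|\le C\langle|w(S_{n_1})-w(S_{n_1}-X_i)|\rangle\le C\eta\ell/m .$$

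The sum over $i\le n_1\le2n_{\max}$ is at most $C\eta\ell^2$, which proves Eq. (10).

Finally, integrate Eq. (10) over $0\le y\le C\theta\ell$ and use Eq. (12). This gives $\Gamma(1+\alpha)\langle Y\rangle=\theta[1+O(\eta\ell^4)]$, and the last statement follows. ∎

The distribution of a long wire is therefore explicit and depends only on $\alpha$ and $\mu=\langle-\ln(T/N)\rangle$. For example, for $\alpha=1/2$ and any $N$ and $\beta$,

$$\Pr(T\ge T_0)=\operatorname{erf}\frac{\ln(N/T_0)}{\sqrt\pi\,\mu}+O(L^{-1/2}\ln^4L),\qquad 0<T_0\le N .$$

## IV. Isotropic scatterers of any strength

The constant in Theorem 1 deteriorates as the scatterers become weak. In that regime $T$ can be of order $N$ even though $\nu$ is large, and the full DMPK solution is needed. We consider

$$g=k\,e^{\varepsilon V}k',\qquad V=\begin{pmatrix}0&v\\v^\dagger&0\end{pmatrix},\qquad 0<\varepsilon<\infty . \tag{13}$$

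Here $v$ is a bounded, invertible random $N\times N$ matrix, symmetric for $\beta=1$. The matrices $k,k'$ are uniform on $K$, and $k,k',v$ are independent of each other and of the gap. Propagation phases are absorbed by $k'$, so $\nu$ is independent of the $g_j$. In this section the constants may depend on the law of $v$, but not on the strength $\varepsilon$.

These scatterers are mixing, since $K$ is a maximal subgroup of $G$. Isotropy gives $\chi_r=0$, so the exponent is an average over a single scatterer:

$$\gamma=2\langle\sigma_N(g,\xi_N)-\sigma_{N-1}(g,\xi_{N-1})\rangle,\qquad\sigma_0=0. \tag{14}$$

It is positive and continuous in $\varepsilon$. By Eq. (7), it grows linearly for large $\varepsilon$.

### A. Standard localization

We measure the length of a DMPK wire by $t=2s/(\beta N+2-\beta)$. The DMPK equation is then the radial part of the diffusion generated by $\mathcal L=\Delta/4$ on the symmetric space $K\backslash G$, of dimension $D=N(\beta N+2-\beta)$ [17]. Equivalently [3,18],

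$$\begin{gathered}dx_i=F_i(x)\,dt+dW_i/\sqrt2,\\ F_i=\tfrac12\coth2x_i+\tfrac\beta4\sum_{j\ne i}[\coth(x_i-x_j)+\coth(x_i+x_j)],\end{gathered} \tag{15}$$

with independent standard Brownian motions $W_i$. When the $x_i$ are large and well separated, $F_i$ tends to $\lambda_i=[1+\beta(i-1)]/2$. The variable $\sigma_r$ of a segment of length $t$ is Gaussian, with mean $t\sum_{i>N-r}\lambda_i$ and variance proportional to $t$.

Let $P_t$ be the law of the transfer matrix of such a segment, and $Q$ the law of one scatterer. We put

$$P=P_\gamma,\qquad B=Q-P .$$

These measures are invariant under $K$ on both sides, so they commute under convolution [17]. They act on functions by $Qf(h)=\langle f(gh)\rangle$, and $\|\cdot\|$ denotes their total variation norm. We fix $y$ and let $f=\mathbf 1\{Y\le y\}$.

The function $P_tf(1)$ is nonincreasing in $t$. To see this, note that $F_i$ increases with each $x_j$, $j\ne i$. Two solutions of Eq. (15) driven by the same noise therefore keep their componentwise order. Comparing a start at the origin, taken as a limit, with a start at $x(t')$ proves the claim.

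In the rest of this subsection $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant.

#### 1. One scatterer and one DMPK segment

By Eq. (13) we may take the law of $V$ to be invariant under conjugation by $K$. This action is irreducible and contains $V\to-V$. Thus the odd moments of $V$ vanish and its covariance is scalar. Taylor expansion along the geodesics $Ke^{\varepsilon V}h$ gives

$$Q=1+\delta\mathcal L+O(\varepsilon^4\nabla^4),\qquad\delta=2\varepsilon^2\langle\operatorname{tr}vv^\dagger\rangle/D .$$

Applied to $\sigma_r$, this shows $\Lambda_r=\delta\sum_{i>N-r}\lambda_i+O(\varepsilon^4)$. In particular $\gamma=\delta+O(\varepsilon^4)$.

The heat kernel $H_t$ satisfies $\|\nabla^jH_t\|_{L^1}\le C_jt^{-j/2}$ for $t\le1$ [19]. Applying the expansion to $H_t$, together with $P=1+\gamma\mathcal L+O(\gamma^2\mathcal L^2)$, we find

$$\|BP_t\|\le C\gamma^2/t^2,\qquad0<t\le1. \tag{16}$$

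The next lemma says that the scatterers smooth as well as the diffusion does, although $Q$ may be singular.

**Lemma 2.** *For all $i,j\ge0$,*

$$\|BQ^jP^i\|\le C[\gamma^2+(1+i+j)^{-2}]. \tag{17}$$

*Proof.* Let $E=Q^{n_0}-P^{n_0}$ for a fixed integer $n_0\ge D$. We first show that $\|E\|$ can be made small. Use normal coordinates divided by $\varepsilon$, and let $\varepsilon\to0$. By the short-time form of the heat kernel, $P^{n_0}$ converges in total variation to a Gaussian with the covariance of $V_1+\dots+V_{n_0}$.

For $Q^{n_0}$, condition on the $V_j$ and regard the end point as a function of rotations $k_j\in K$. This map converges in $C^1$ to $\sum_jk_jV_jk_j^{-1}$. By irreducibility, the tangent space of a nonzero orbit can be rotated out of any proper subspace. The limit map therefore has rank $D$ somewhere, and hence almost everywhere by analyticity (compare Ref. [20]). A local change of variables shows that $Q^{n_0}$ converges in total variation to the law of $V_1+\dots+V_{n_0}$, and that this law has a density.

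Prokhorov's theorem [21] states that the central limit theorem holds in total variation once some partial sum has a density. So $\|E\|$ is as small as we wish if $n_0$ is large and then $\varepsilon_0$ is small.

Moreover, $E$ is $B$ times a sum of $n_0$ probability measures. Equation (16) gives $\|EP_{an_0\gamma}\|\le C/(n_0a^2)$ for $an_0\gamma\le1$. We can thus fix $n_0$ and $\varepsilon_0$ so that

$$\|EP_{an_0\gamma}\|\le\frac1{10(1+a)^2},\qquad\|BP_{an_0\gamma}\|\le\frac C{(1+a)^2},\qquad0\le an_0\gamma\le1 .$$

For $nn_0\gamma\le1$ we expand binomially, in the manner of Bergström [22]:

$$BQ^{nn_0}=\sum_{r=0}^n\binom nrBE^rP_{(n-r)n_0\gamma}.$$

Share the diffusion length equally among the $r+1$ factors $B,E,\dots,E$, so that $1+a=(n+1)/(r+1)$. Since $\binom nr[(r+1)/(n+1)]^r\le e^{r+1}$,

$$\|BQ^{nn_0}\|\le C\sum_r\binom nr10^{-r}\Big(\frac{r+1}{n+1}\Big)^{2r+2}\le\frac C{(n+1)^2}\sum_r(r+1)^2\Big(\frac e{10}\Big)^r .$$

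Convolution with a probability measure does not increase the norm. This estimate and Eq. (16) therefore give Eq. (17), by using the larger of $i$ and $j$. ∎

#### 2. Long wires

Assign the length $\gamma$ to each scatterer. Let $M$ be a product of independent scatterers and DMPK segments of total length $t$. For every $h$, outside an event of negligible probability,

$$\begin{aligned}|Y(Mh)-Y(h)-t|&\le C(1+\sqrt{t\ell}),\\|x_i(Mh)-x_i(h)-\lambda_it|&\le C(\varepsilon^2t+1+\sqrt{t\ell}),\end{aligned} \tag{18}$$

and larger deviations have Gaussian tails. Indeed, for fixed $\xi$ the increments of $\sigma_r$ are independent, and each is Gaussian or bounded by $C\varepsilon$. The exponential moments of the centered sum are thus bounded by those of a Gaussian of variance $Ct$. Jensen's inequality transfers this bound to the average over $\xi$, and Eq. (7) gives Eq. (18).

Apply Eq. (18) at the first visit of $Y(M_jh)$ to an interval $I$ of length $\ell$. This gives

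$$\sum_{j\le n_{\max}}\Pr(Y(M_jh)\in I)\le C\ell/\gamma. \tag{19}$$

Let $t_*=C_*\ell$, with $C_*$ large. We call $h$ *deep* if $x_1$ and all the spacings $x_{i+1}-x_i$ exceed $t_*/10$. Let $\varphi_t$ be the Gaussian density of mean $t$ and variance $2t$.

**Lemma 3.** *For deep $h$ and $t\ge1$, up to negligible errors,*

$$P_tf(h)=\int_{-\infty}^{y-Y(h)}\varphi_t(z)\,dz,\qquad BP_1Y(h)=0. \tag{20}$$

*Proof.* Outside an event of probability $Ce^{-ct_*}$, we have $|W_i(t)|\le(t+t_*/10)/10$ for all $i$ and $t$. The differences $F_i-\lambda_i$ are exponentially small in the least of $x_1$ and the spacings. By continuity, these quantities then stay above $t_*/20+t/4$, and $\int_0^\infty|F_i-\lambda_i|\,dt$ is negligible. In this region $Y=2x_1+\ln(N/4)$ up to a negligible error. Hence $Y$ advances by $t+\sqrt2W_1(t)$, which is the first statement.

For the second, take $h=e^x$. The matrix $\wedge^rh/\|\wedge^rh\|$ differs negligibly from the projector on $\xi_r$. For $\ln\|g\|\le C\sqrt\ell$ we therefore have, up to a negligible error,

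$$Y(gh)-Y(h)=2[\sigma_N(g,\xi_N)-\sigma_{N-1}(g,\xi_{N-1})].$$

Larger $g$ contribute negligibly, by the Gaussian tails. The right side has mean $1+\gamma$ under both $QP_1$ and $PP_1$. ∎

### B. Anomalous localization

Define $\Phi_\theta(y)=\langle P_{\theta Z}f(1)\rangle$, where the average is over $Z$. This is the probability that $T\ge Ne^{-y}$ under Eq. (1), taken with the exact DMPK solution and $b=(\beta N+2-\beta)\theta/2$.

**Theorem 2.** *For the scatterers (13), let $\theta=\gamma m$. There is a constant $C$, independent of $\varepsilon\in(0,\infty)$, such that*

$$\sup_y|\Pr(Y\le y)-\Phi_\theta(y)|\le C\,L^{-\min(\alpha,1-\alpha)}\ln^3L. \tag{21}$$

*The same bound holds for any mixing scatterers, with $C$ depending on their law.*

*Proof.* Since $P_tf(1)$ is monotone and lies in $[0,1]$, Eq. (6) gives

$$\Big|\sum_np_nP^nf(1)-\Phi_\theta(y)\Big|\le C\eta\ell^2. \tag{22}$$

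It remains to compare $\Pr(Y\le y)$ with the sum in Eq. (22).

*Strong scatterers.* For $\varepsilon\ge\varepsilon_0$ we have $\gamma\ge c\varepsilon$, and Eq. (8) holds with uniform constants. It also holds for DMPK segments of length $\gamma\ge c$ drawn independently of the gaps. The proof of Theorem 1 then places both quantities within $C\eta\ell^3$ of $\Pr(\theta Z\le y)$. The same argument covers any fixed mixing law.

*Weak scatterers.* For $\varepsilon\le\varepsilon_0$ we must bound

$$\sum_np_n(Q^n-P^n)f(1)=\sum_{i,j\ge0}p_{i+j+1}\,Q^jBP^if(1). \tag{23}$$

Terms with $j>n_{\max}$ are negligible in total, as are those with $i>n_{\max}$. Put $j_0=\lceil1/\gamma\rceil$ and $i_0=\lceil(t_*+2)/\gamma\rceil$. We distinguish three ranges.

(a) *Terms with $i<i_0$ and $j<j_0$.* By Eqs. (4) and (17), their sum is at most

$$Ci_0j_0\gamma^2/m+C\sum_{n\ge1}p_n/n\le C\ell/m .$$

(b) *Terms with $i<i_0$ and $j\ge j_0$.* The function $BQ^{j_0}P^if(h)$ is bounded by $C\gamma^2$. By Eq. (18), it is negligible unless $|Y(h)-y|\le C\ell$. We evaluate it at $h=M_{j-j_0}$ and use Eq. (19). The sum is at most $(C/m)\,i_0\gamma^2\,(\ell/\gamma)\le C\ell^2/m$, plus a negligible term.

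(c) *Terms with $i\ge i_0$.* By commutativity,

$$Q^jBP^i=(Q^jP_{t_*})(BP_1)P_{t_i},\qquad t_i=i\gamma-t_*-1\ge1 .$$

Let $h_j$ have law $Q^jP_{t_*}$. By Eq. (18), it is deep, and remains so after a step drawn from $QP_1$ or $PP_1$, except with negligible probability. Lemma 3 then shows that, for each $j$, the sum over $i$ differs negligibly from $\langle BP_1(\Psi_j\circ Y)(h_j)\rangle$, where

$$\Psi_j(a)=\sum_{i\ge i_0}p_{i+j+1}\int_{-\infty}^{y-a}\varphi_{t_i}(z)\,dz .$$

The measure $BP_1$ annihilates constants and, by Eq. (20), also $Y$ up to a negligible error. Its norm is at most $C\gamma^2$, and apart from a negligible tail it moves $Y$ by at most $C\sqrt\ell$. Since $|\Psi_j'|\le1$, Taylor's formula bounds the $j$th term, up to a negligible error, by

$$C\gamma^2\ell\,\Big\langle\max_{|a-Y(h_j)|\le C\sqrt\ell}|\Psi_j''(a)|\Big\rangle . \tag{24}$$

To estimate $\Psi_j''$, put $z=y-a$ and $R_t(z)=\int_0^\infty e^{-z'}\varphi_t(z+z')\,dz'$. We have $R_t-R_t'=\varphi_t$ and $\partial_tR_t=R_t''-R_t'$, so $\varphi_t'=-\partial_tR_t$. For $t\ge1$,

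$$|\partial_t\varphi_t'(z)|\le Ct^{-3/2}e^{-(z-t)^2/8t},$$

and the integral of this bound over $t\ge1$ is at most $C/(1+|z|)$. Comparing $\gamma\varphi'_{t_i}$ with the integral of $\varphi'_t$ over $[t_i,t_{i+1}]$ therefore gives

$$\gamma\Psi_j''(a)=\sum_{i\ge i_0}p_{i+j+1}[R_{t_i}(z)-R_{t_{i+1}}(z)]+O\Big(\frac\gamma{m(1+|z|)}\Big).$$

We sum by parts. The boundary term is at most $C/[m(1+|z|)]$, because $1\le t_{i_0}\le2$. For the other terms we use $\sum_iR_{t_i}(z)\le C/\gamma$ and $|p_{n+1}-p_n|\le C\eta\ell/m$, which follows from Eq. (5). Thus

$$|\Psi_j''(a)|\le\frac{C\eta\ell}{m\gamma^2}+\frac C{m\gamma(1+|y-a|)}. \tag{25}$$

Insert Eq. (25) into Eq. (24) and sum over $j\le n_{\max}$. The first term contributes at most $C\eta\ell^3$. For the second, cover the range $|Y-y|\le L^2$ by intervals of length $\ell$ and apply Eq. (19) to each. The values outside this range contribute $O(1/m)$, and the total is at most

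$$\frac{C\gamma\ell}m\cdot\frac\ell\gamma\Big(1+\sum_{n=1}^{\lceil L^2\rceil}\frac1{n\ell}\Big)+\frac Cm\le\frac{C\ell^2}m .$$

The powers of $\gamma$ have cancelled in all three ranges. Equation (23) is therefore $O(\eta\ell^3)$ uniformly in $\varepsilon$, which completes the proof. ∎

The constant that was fitted in Ref. [7] is thus

$$b=\frac{\beta N+2-\beta}{2A}\,\gamma L^\alpha, \tag{26}$$

where $\gamma$ is given by Eq. (14) for isotropic scatterers. For weak ones, $b=m\langle1-T(g)/N\rangle[1+O(\varepsilon^2)]$.

## V. Limits of universality

In this section the distance between two laws is the largest difference between their cumulative distributions.

### A. Optimality of the exponent

The exponent $\kappa$ in Eqs. (10) and (21) cannot be increased, even if $\theta$ is refitted.

For $\alpha\le1/2$, the wire is empty, and $T=N$, with probability $p_0\ge cL^{-\alpha}=c\eta$. Both limiting laws give this value probability zero, so the distance is at least $c\eta$.

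For $\alpha>1/2$, take isotropic scatterers of fixed strength and gaps $1+z$, where $z$ has density $q_\alpha$. Then $A=1$, $\eta=m/L$, and

$$\Pr(\nu\ge n)=\Pr\big(Z\ge n(L-n)^{-\alpha}\big),\qquad n<L .$$

So $\nu$ is distributed as the integer part of $mZ[1-\alpha\eta Z+O(\eta^2Z^2)]$. Since $\nu$ is independent of the scatterers, Eq. (8) gives $\langle Y^r\rangle=\gamma^r\langle\nu^r\rangle[1+O(1/m)]$ for $r=1,2$. As $1/m=o(\eta)$,

$$\frac{\langle Y^2\rangle}{\langle Y\rangle^2}=\frac{\langle Z^2\rangle}{\langle Z\rangle^2}\Big[1-2\alpha\eta\Big(\frac{\langle Z^3\rangle}{\langle Z^2\rangle}-\frac{\langle Z^2\rangle}{\langle Z\rangle}\Big)+o(\eta)\Big].$$

The inner parenthesis is strictly positive by the Cauchy-Schwarz inequality.

A small distance requires $\theta$ to be of order $m$. For any such $\theta$, both limiting laws have the moment ratio $\langle Z^2\rangle/\langle Z\rangle^2+O(1/m)$. All these laws have negligible tails beyond $Cm\ell$, so their moment ratios differ by at most $C\ell^2$ times their distance, plus a negligible term. The distance is therefore at least $c\eta/\ell^2$.

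### B. Weak anisotropic scatterers

Weakly disordered strips need not follow the DMPK equation [23]. We show that the Lévy average does not repair this, so the bound (21) cannot be uniform over all mixing scatterers.

Consider the model of Ref. [7] with $N=2$ and $\beta=1$, at an energy where both channels are open. It consists of $\nu$ adjacent columns with site energies $\epsilon_{jn}$ uniform in $[-W/2,W/2]$. To first order in $W$, the reflection amplitudes are, up to a phase,

$$r_{ab}=\sum_{j=1}^\nu\sum_{n=1}^2\frac{\epsilon_{jn}\,\psi_a(n)\psi_b(n)\,e^{i(k_a+k_b)j}}{2\sqrt{\sin k_a\sin k_b}},$$

where $k_a$ are the wave numbers and the transverse modes satisfy $\psi_a(n)^2=1/2$. Hence

$$\langle|r_{12}|^2\rangle^2=\langle|r_{11}|^2\rangle\langle|r_{22}|^2\rangle . \tag{27}$$

To leading order $Y=\operatorname{tr}rr^\dagger/2$. Let $L\to\infty$, with $W=W_L\to0$ sufficiently fast. By the central limit theorem and Eq. (6), $Y/(W^2m)$ converges in law to a multiple of $Z|\mathcal G|^2$. Here $\mathcal G$ is a Gaussian vector independent of $Z$. Its six coordinates come from the real and imaginary parts of $r_{11}$, $r_{22}$ and $\sqrt2\,r_{12}$. Call its covariance $\Sigma$.

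Suppose that the distance to $\Phi_{\theta_L}$ tends to zero along a subsequence. Then $\theta_L\to0$, because $Y\to0$. In that limit $Y/\theta_L$ under $\Phi_{\theta_L}$ converges to a multiple of $Z|\mathcal G_0|^2$, where $\mathcal G_0$ is a standard Gaussian vector in six dimensions. The two limits must agree up to scale. Comparing their first two moments gives

$$1+2\,\frac{\operatorname{tr}\Sigma^2}{(\operatorname{tr}\Sigma)^2}=1+\frac26 ,$$

which forces $\Sigma$ to be scalar. This requires $\langle|r_{11}|^2\rangle=\langle|r_{22}|^2\rangle=2\langle|r_{12}|^2\rangle$, in contradiction with Eq. (27).

Along this sequence of nearly ballistic wires, the distance to every distribution of the form (1) thus stays above a positive constant. At each fixed $W$, in contrast, Theorem 2 shows that Eq. (1) becomes exact as $L\to\infty$.

## VI. Summary and Conclusions

We have proved the two-parameter transmission distribution of multichannel Lévy wires, for every $N$, for $\beta=1,2$, and for $0<\alpha<1$. Its scale is fixed by the smallest Lyapunov exponent through Eq. (26). For isotropic scatterers, a single error bound covers all strengths. For general mixing scatterers of fixed strength, the bound holds even when the scattering is correlated with the gaps, and the distribution of $-\ln T$ reduces to a Mittag-Leffler law. The power of $L$ is optimal in both cases.

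The extra universality has a simple origin. Strong scatterers change the variance of $\ln T$ at a fixed number of scatterers, which spoils the DMPK description of ordinary wires. In a Lévy wire those fluctuations are small compared with the ones produced by the number of scatterers itself.

Our constants depend on $N$, and we do not claim that the logarithmic factors are optimal. The bounds are absolute, so they do not resolve very rare values of $T$. The crossover for weak anisotropic scatterers is not always described by Eq. (1), and we have not determined it.

## Appendix. Number of scatterers

Here we prove Lemma 1. Let $\rho_0$ be the stable density with Laplace transform $e^{-Ap^\alpha}$. By Eq. (3) and the large-$x$ expansion of $\rho_0$ [13],

$$|\rho(x)-\rho_0(x)|\le C(1+x)^{-1-\alpha-\kappa}.$$

*A density bound.* Let $\varrho$ be the density of a sum of $n\ge1$ independent gaps, each with density $\rho$ or $\rho_0$. We claim that

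$$\varrho(s)\le C/s. \tag{A1}$$

This is clear for $n=1$. For $n\ge2$, let $\varrho_i$ be the density of the sum with the $i$th gap removed, and $\rho_{(i)}$ the density of that gap. At least half of the remaining gaps have the same law. Gnedenko's local limit theorem for bounded densities [13] therefore gives $\varrho_i\le Cn^{-1/\alpha}$. Splitting the integral at $x=n^{1/\alpha}$,

$$s\varrho(s)=\sum_i\int x\rho_{(i)}(x)\varrho_i(s-x)\,dx\le Cn\big[n^{-1/\alpha}n^{(1-\alpha)/\alpha}+n^{-1}\big]\le C .$$

*Equation (4).* We have $w(L-a)\le C(1+a)^{-\alpha}$ for $a\ge0$. Treating $S_n\le L/2$ and $S_n>L/2$ separately, Eq. (A1) gives

$$p_n\le CL^{-\alpha}+\frac CL\int_0^L(1+a)^{-\alpha}da\le\frac Cm .$$

Also, $\nu\ge n$ requires $X_1,\dots,X_n\le L$, which has probability at most $e^{-cn/m}$.

*Equation (5).* Fix $s=L-a$ with $a\ge1$, and average $|w(s+X)-w(s)|$ over one gap $X$. There are three contributions:

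- The range $X>a$ gives $w(s)^2\le Ca^{-2\alpha}$.
- The range $X\le a/2$ gives at most $Ca^{-1-\alpha}\langle X\mathbf 1\{X\le a\}\rangle\le Ca^{-2\alpha}$.
- The range $a/2<X\le a$ gives at most $Ca^{-1-\alpha}\int_0^ax^{-\alpha}dx\le Ca^{-2\alpha}$.

For $0\le a<1$ the average is at most 1, and for $a<0$ it vanishes. By Eq. (A1), the left side of Eq. (5) is at most

$$CL^{-2\alpha}+\frac CL\int_0^L(1+a)^{-2\alpha}da\le C\ell L^{-\alpha-\kappa}\le\frac{C\eta\ell}m .$$

*Equation (6).* We have $\Pr(\nu\ge n)=\Pr(S_n\le L)$. For gaps of density $\rho_0$ this equals $\Pr(mZ\ge n)$ exactly. Replace the gaps by stable ones, one at a time, and let $S'$ be the sum of the other $n-1$ gaps. Since $\int(\rho-\rho_0)\,dx=0$, each replacement changes the probability by at most

$$\int|\rho-\rho_0|(x)\,\Pr(L-x<S'\le L)\,dx\le C\int\frac{\min(1,x/L)}{(1+x)^{1+\alpha+\kappa}}\,dx\le\frac{C\eta\ell}m ,$$

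where we used Eq. (A1) and $\alpha+\kappa\le1$. For $n\le n_{\max}$ the total change is at most $C\eta\ell^2$. For larger $n$ both probabilities are negligible. Rounding $a$ to an integer costs at most $C/m$, which completes the proof. ∎
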